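\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\rz}{\mathring{\operatorname{Ric}}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A second Bochner formula and a gap theorem]
{A second Bochner type formula for half harmonic Weyl curvature\\
and a gap theorem for Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catino and Mastrolia found a Bochner type formula for the covariant derivative of the Weyl tensor of a four dimensional Einstein manifold. We remove the Einstein assumption, and prove such a formula for $W^{\pm}$ on every four-manifold with $\diver W^{\pm}=0$. We then use it to show that the K\"ahler--Einstein value in the Gursky--LeBrun inequality is isolated, with an explicit universal gap: a compact oriented Einstein four-manifold with $R>0$ and $\int\|W^+\|^2\le(1+10^{-4})\int R^2/24$ is anti-self-dual or locally K\"ahler. It is enough to bound the largest eigenvalue of $W^+$, and there is a version for non-Einstein Yamabe metrics.
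\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C21, 53C24, 53C25}

\section{Introduction}

An oriented Riemannian four-manifold $(M,g)$ has \emph{half harmonic Weyl curvature} if one of the two components of its Weyl tensor $W=W^++W^-$ satisfies
$$
\diver W^{\pm}=0\,.
$$
Einstein metrics have this property, but the class is much larger. For instance, it contains $s^{-2}\hat g$ for every K\"ahler metric $\hat g$ with scalar curvature $s>0$. On the whole class one has the first Bochner type formula of Derdzi\'nski \cite{derd},
$$
\frac12\Delta|W^\pm|^2=|\nabla W^\pm|^2+\frac R2|W^\pm|^2-3\,W^\pm_{ijkl}W^\pm_{ijpq}W^\pm_{klpq}\,,
$$
where $R$ is the scalar curvature. For Einstein metrics, Catino and Mastrolia \cite[Theorem 1.1]{CM} obtained a second one,
\begin{equation}\label{eq-cm}
\frac12\Delta|\nabla W|^2=|\nabla^2W|^2+\frac{13}{12}R|\nabla W|^2-10\,W_{ijkl}W_{ijpq,t}W_{klpq,t}\,.
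\end{equation}

This paper has two goals. The first is to prove the second formula in the same generality as the first. The second is to use it to go beyond the sharp pinching threshold given by the first formula. We write $\mathring R_{st}$ for the trace-free Ricci tensor.

\begin{theorem}\label{t-boch}
Let $(M,g)$ be an oriented four-manifold with $\diver W^\pm=0$. Then
\begin{align*}
\frac12\Delta|\nabla W^\pm|^2={}&|\nabla^2W^\pm|^2+\frac{13}{12}R|\nabla W^\pm|^2-10\,W^\pm_{ijkl}W^\pm_{ijpq,t}W^\pm_{klpq,t}\\
&+5\,\mathring R_{st}W^\pm_{ijkl,s}W^\pm_{ijkl,t}+\frac5{12}\big\langle\nabla R,\nabla|W^\pm|^2\big\rangle\,.
\end{align*}
If $\diver W=0$, the same identity holds with $W$ in place of $W^\pm$.
\end{theorem}

For an Einstein metric the second line vanishes and we recover \eqref{eq-cm}; in that case the splitting into two halves is implicit in \cite[Section 8]{CM}. Two features of the formula matter below: the opposite half $W^\mp$ does not appear, and neither does any derivative of $\mathring R_{st}$.

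The improved Hessian estimate of \cite[Theorem 7.3]{CM}, proved there in integral form on compact Einstein manifolds, also extends, and it holds pointwise.

\begin{proposition}\label{p-hess}
If $\diver W^\pm=0$, then $|\nabla^2W^\pm|^2\ge\frac5{12}|\Delta W^\pm|^2$ at every point.
\end{proposition}

We now come to the main application. Let $\lambda_1$ be the largest eigenvalue of $W^+$ acting on $\Lambda^+$, and let $\|W^+\|^2=\frac14|W^+|^2$, so that $\lambda_1^2\le\frac23\|W^+\|^2$. Gursky and LeBrun \cite{GL} proved that a compact Einstein four-manifold with $R>0$ and $W^+\not\equiv0$ satisfies
\begin{equation}\label{eq-gl}
\int\|W^+\|^2\ \ge\ \int\frac{R^2}{24}\,,
\end{equation}
with equality exactly when $\nabla W^+\equiv0$. The pointwise condition $\lambda_1\le R/6$ also forces $\nabla W^+\equiv0$ (see \cite{RS}). K\"ahler--Einstein metrics attain both thresholds. We show that nothing else comes close to them.

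\begin{theorem}\label{t-gap}
Let $(M,g)$ be a compact oriented Einstein four-manifold with $R>0$. If
$$
\int\lambda_1^2\ \le\ (1+10^{-4})\int\frac{R^2}{36}\,,
$$
then either $W^+\equiv0$ or, up to a double cover, $g$ is K\"ahler--Einstein. In particular, if $\nabla W^+\not\equiv0$, then
$$
\int\|W^+\|^2\ >\ (1+10^{-4})\int\frac{R^2}{24}\,.
$$
\end{theorem}

Nothing is assumed about $W^-$ or the topology of $M$. In terms of the Euler characteristic $\chi$ and the signature $\tau$, we get the following.

\begin{cor}\label{c-vol}
Let $(M,g)$ be a compact oriented Einstein four-manifold with $R>0$ which is neither anti-self-dual nor, up to a double cover, K\"ahler. Then
$$
R^2\vol(M,g)<\frac{96\pi^2}{3.0002}\,(2\chi+3\tau)\,.
$$
In particular, a non-round metric with $\ricc=3g$ on a manifold homeomorphic to $\mathbb S^4$ has volume less than $1/3.0002$ times that of the unit sphere.
\end{cor}

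The closest earlier results are the following. Gursky \cite{gur} proved the bound $1/3$ on $\mathbb S^4$. Akutagawa, Endo and Seshadri \cite{AES} improved it, again on $\mathbb S^4$, by an unspecified positive amount, using a compactness argument. LeBrun and Ozuch \cite{LO} proved a related qualitative statement: positive Einstein metrics degenerating to a singular Hermitian orbifold, with only anti-self-dual bubbles, are eventually K\"ahler. Theorem \ref{t-gap} is effective and applies to every four-manifold. It is of a different kind from the recent classification in \cite{OA}, which assumes positive sectional curvature. We do not claim that $10^{-4}$ is optimal. The Chen--LeBrun--Weber metric shows that the best constant is at most about $0.061$ (see Section \ref{s-gap}).

Since Theorem \ref{t-boch} does not need the Einstein equation, neither does the analytic part of Theorem \ref{t-gap}. By a \emph{Yamabe metric} we mean a minimizer of the Yamabe functional in its conformal class.

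\begin{theorem}\label{t-yam}
Let $g$ be a Yamabe metric with $R>0$ on a compact oriented four-manifold. Suppose that $\diver W^+=0$ and that $\ricc\ge\kappa\frac R4\,g$ for some $\kappa\in(0,1]$. If
$$
\int\lambda_1^2\ \le\ (1+10^{-4}\kappa^6)\int\frac{R^2}{36}\,,
$$
then either $W^+\equiv0$ or $\det W^+>0$ everywhere. In the second case, up to a double cover, $g$ is conformal to a K\"ahler metric of positive scalar curvature.
\end{theorem}

The proof has three steps. We first establish a stability version of \eqref{eq-gl}, which says that the eigenvalues of $W^+$ are $L^2$-close to those of a K\"ahler metric. Theorem \ref{t-boch} then makes $\nabla W^+$ small in $L^8$, so that the closeness is uniform. Finally we apply the determinant criterion of Wu \cite{wu} and LeBrun \cite{leb21}, recently sharpened by Catino and Dameno \cite{CD}. The idea of passing a first pinching threshold by means of a second order identity goes back to Peng and Terng \cite{PT}, for minimal hypersurfaces.

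\setcounter{tocdepth}{1}
\tableofcontents

\section{Notation and conventions}

Manifolds are connected and have no boundary. Reversing the orientation exchanges $W^+$ and $W^-$, so we only treat $W^+$. We use orthonormal frames, with $i,j,k,l,p,q,s,t\in\{1,\dots,4\}$ and $a,b,c,d\in\{1,2,3\}$. Repeated indices are summed unless we say otherwise, and a comma denotes covariant differentiation. We set $\Delta=\nabla_t\nabla_t$, $R_t=\nabla_tR$ and
$$
R_{ijst}=g\big((\nabla_s\nabla_t-\nabla_t\nabla_s)e_j,e_i\big)\,.
$$

We identify two-forms with skew-symmetric matrices. The bundle $\Lambda^+$ has local \emph{quaternionic frames} $I_1,I_2,I_3$, that is, frames with
$$
I_aI_b=-\delta_{ab}+\epsilon_{abc}I_c\,,
$$
and we give it the metric for which they are orthonormal. Each $I_a$ acts on one-forms as a skew-symmetric isometry. Write
$$
W^+_{ijkl}=\tfrac12A_{ab}(I_a)_{ij}(I_b)_{kl}\,.
$$
Then $A$ is the symmetric trace-free endomorphism of $\Lambda^+$ defined by $W^+$. Its eigenvalues are $\lambda_1\ge\lambda_2\ge\lambda_3$, and we put
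$$
\sigma=\lambda_2-\lambda_3\,,\qquad\text{so that}\qquad\lambda_2=\tfrac12(\sigma-\lambda_1)\,,\qquad0\le\sigma\le3\lambda_1\,.
$$
Let $\psi=\nabla A$. We view $\psi$ either as four matrices $\psi_t$ or as a symmetric matrix of one-forms $\psi_{ab}$. With $B=\tr(A\psi_t\psi_t)$ we have
\begin{equation}\label{eq-dict}
|\nabla^kW^+|^2=4|\nabla^kA|^2\,,\qquad W^+_{ijkl}W^+_{ijpq,t}W^+_{klpq,t}=8B\,.
\end{equation}
The condition $\diver W^+=0$ reads
\begin{equation}\label{eq-div}
I_b\psi_{ab}=0\qquad(a=1,2,3)\,.
\end{equation}

Define two-forms $(F_a)_{st}=\frac12R_{ijst}(I_a)_{ij}$. The decomposition of the curvature tensor gives
\begin{equation}\label{eq-F}
F_a=\Big(A_{ab}+\frac R{12}\delta_{ab}\Big)I_b+\frac12\big(\rz\,I_a+I_a\,\rz\big)\,,
\end{equation}
where the last term is anti-self-dual. The self-dual part of the matrix $(R_{ijst})_{ij}$ is $\frac12(F_a)_{st}I_a$, and $[\frac12I_a,I_b]=\epsilon_{abc}I_c$. Hence every endomorphism field $X$ of $\Lambda^+$ satisfies
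\begin{equation}\label{eq-ricci}
\nabla_s\nabla_tX-\nabla_t\nabla_sX=(F_a)_{st}L_aX\,,\qquad(L_aX)_{bc}=\epsilon_{adb}X_{dc}+\epsilon_{adc}X_{bd}\,.
\end{equation}
The operators $L_a$ are skew-adjoint.

By the contracted Bianchi identity, $R_{tskl,t}=R_{sl,k}-R_{sk,l}$. This tensor differs from $\frac16(R_k\delta_{sl}-R_l\delta_{sk})$ by the Cotton tensor, whose self-dual part in $k,l$ vanishes when $\diver W^+=0$. In that case, therefore,
\begin{equation}\label{eq-divF}
(\nabla_tF_a)_{ts}=\tfrac16R_t(I_a)_{ts}\,.
\end{equation}

\section{Algebraic identities for the derivative of the Weyl tensor}

Throughout this section $\diver W^+=0$. We put $P_a=\sum_b|\psi_{ab}|^2$, so that $P_1+P_2+P_3=|\psi|^2$. In the expression $I_aL_a\psi$, the factor $I_a$ acts on the one-form index and $L_a$ on the matrix indices. The first identity below is a matrix form of the familiar fact that $\nabla W^+$ takes values in an irreducible bundle (see \cite{GL}).

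\begin{lemma}\label{l-alg}
In any quaternionic frame,
\begin{equation}\label{eq-cas}
\sum_aI_aL_a\psi=-2\psi\,.
\end{equation}
Moreover, for each fixed $a$,
\begin{equation}\label{eq-each}
\langle\psi,I_aL_a\psi\rangle=4P_a-2|\psi|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\epsilon_{adb}I_a=I_dI_b+\delta_{db}=-I_bI_d-\delta_{db}$. By \eqref{eq-div}, it follows that $\epsilon_{adb}I_a\psi_{dc}=-\psi_{bc}$. Adding the same identity with $b$ and $c$ exchanged gives \eqref{eq-cas}.

For \eqref{eq-each}, take $a=1$. Since $I_3I_2=-I_1$,
$$
\langle\psi,I_1L_1\psi\rangle=4\sum_c\langle\psi_{3c},I_1\psi_{2c}\rangle=4\sum_c\langle I_3\psi_{3c},I_2\psi_{2c}\rangle\,.
$$
By \eqref{eq-div}, $|I_2\psi_{2c}+I_3\psi_{3c}|^2=|\psi_{1c}|^2$. So the right-hand side equals $2(P_1-P_2-P_3)$.
\end{proof}

\begin{lemma}\label{l-kato}
The eigenvalues $\lambda_a$ are locally Lipschitz, and $|\nabla\lambda_a|^2\le\frac25|\psi|^2$ almost everywhere. Moreover,
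\begin{equation}\label{eq-B}
20B\le(8\lambda_1+4\sigma)|\psi|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Set $\xi_1=I_1\psi_{23}$, $\xi_2=I_2\psi_{31}$ and $\xi_3=I_3\psi_{12}$. Applying $I_a$ to the $a$-th equation of \eqref{eq-div}, we obtain Derdzi\'nski's relations \cite{derd}:
\begin{equation}\label{eq-xi}
\psi_{11}=\xi_3-\xi_2\,,\qquad\psi_{22}=\xi_1-\xi_3\,,\qquad\psi_{33}=\xi_2-\xi_1\,.
\end{equation}
With $\xi_\pm=\xi_3\pm\xi_2$, they give
$$
|\psi|^2=\big|2\xi_1-\tfrac12\xi_+\big|^2+\tfrac54|\xi_+|^2+\tfrac52|\xi_-|^2\,,\qquad P_1=\tfrac12|\xi_+|^2+\tfrac32|\xi_-|^2\,.
$$
Hence $|\psi_{11}|^2\le\frac25|\psi|^2$ and $P_1\le\frac35|\psi|^2$.

Any unit element of $\Lambda^+$ can be taken as $I_1$. Thus, for every unit vector $e$, the operator norm of $\nabla_eA$ is at most $\sqrt{2/5}\,|\psi|$. The first claim follows from the min-max principle. In a frame diagonalizing $A$,
$$
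B=\sum_a\lambda_aP_a\le\lambda_1P_1+\lambda_2(|\psi|^2-P_1)\le\big(\tfrac35\lambda_1+\tfrac25\lambda_2\big)|\psi|^2\,,
$$
which is \eqref{eq-B}.
\end{proof}

\section{The first Bochner formula and two consequences}

If $\diver W^+=0$, then (see \cite{derd} and \cite[16.73]{besse})
\begin{equation}\label{eq-lap}
\Delta A=\frac R2A-6A^2+2|A|^2\,\mathrm{Id}\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p-hess}]
Diagonalize $A$ at a point. Put $k_a=\lambda_a+R/12$ and
$$
K=k_1^2(\lambda_2-\lambda_3)^2+k_2^2(\lambda_3-\lambda_1)^2+k_3^2(\lambda_1-\lambda_2)^2\,.
$$
By \eqref{eq-lap}, $\Delta A$ is diagonal and trace-free, with $(\Delta A)_{22}-(\Delta A)_{33}=6k_1(\lambda_2-\lambda_3)$ and cyclically. Hence $|\Delta A|^2=12K$.

Split $\nabla_s\nabla_tA$, as a tensor in $s,t$, into its trace, trace-free symmetric, self-dual and anti-self-dual parts. These are mutually orthogonal. The trace part has squared norm $\frac14|\Delta A|^2$. By \eqref{eq-F} and \eqref{eq-ricci}, the self-dual part is $\frac12\sum_ak_a(I_a)_{st}L_aA$. Since $|L_1A|^2=2(\lambda_2-\lambda_3)^2$ and cyclically, its squared norm is $2K=\frac16|\Delta A|^2$. Finally, $\frac14+\frac16=\frac5{12}$.
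\end{proof}

The next lemma is the analogue for $\lambda_1$ of the inequality for $|W^+|^{1/3}$ in \cite{GL,yang}. Closely related computations with eigenvalues appear in \cite{pol,wu,leb21,CD}. We give a proof that allows multiple eigenvalues. Quotients by powers of $u$ are set equal to zero where $u=0$; they are bounded because $\sigma\le3u^3$.

\begin{lemma}\label{l-sub}
Let $M$ be compact, with $\diver W^+=0$ and $R=6$. Then $u=\lambda_1^{1/3}$ belongs to $W^{1,2}(M)$, and
\begin{align}
\int\frac{\sigma^2}{3u^2}&\le\int(u^4-u)\,,\label{eq-I1}\\
\int|\nabla u|^2+\int\frac{\sigma^2}{3u}&\le\int(u^5-u^2)\,.\label{eq-I2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\eta>0$ and put $u_\eta=(\lambda_1+\eta)^{1/3}$. Locally, $\lambda_1$ is the maximum of a family of functions bounded in $C^2$, so $\lambda_1$ and $u_\eta$ are semiconvex. They are therefore twice differentiable almost everywhere, and their distributional Laplacians dominate their pointwise Laplacians.

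Let $x$ be a point where $\lambda_1$ is twice differentiable, and diagonalize $A$ at $x$. Given a covector $z$, choose a local unit section $w$ of $\Lambda^+$ such that, at $x$,
$$
w=I_1\,,\qquad\nabla w=-(I_3z)\otimes I_2+(I_2z)\otimes I_3\,.
$$
The smooth function $f=\langle Aw,w\rangle$ touches $\lambda_1$ from below at $x$. Hence $\nabla\lambda_1=\nabla f=\psi_{11}$ and $\Delta\lambda_1\ge\Delta f$ there. Using $\langle w,\Delta w\rangle=-|\nabla w|^2$ and \eqref{eq-xi}, we find
\begin{align*}
\Delta f&=(\Delta A)_{11}+4\langle I_3\psi_{12}-I_2\psi_{13},z\rangle-2(2\lambda_1-\lambda_2-\lambda_3)|z|^2\\
&=3\lambda_1-3\lambda_1^2+\sigma^2+4\langle\nabla\lambda_1,z\rangle-6\lambda_1|z|^2\,.
\end{align*}
The choice $z=\nabla\lambda_1/(3(\lambda_1+\eta))$ gives
$$
\Delta\lambda_1\ge3\lambda_1-3\lambda_1^2+\sigma^2+\frac{2|\nabla\lambda_1|^2}{3(\lambda_1+\eta)}\,.
$$
Equivalently,
$$
\Delta u_\eta\ge\tfrac13(\lambda_1+\eta)^{-2/3}\big(3\lambda_1-3\lambda_1^2+\sigma^2\big)\,.
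$$
This holds almost everywhere, and hence weakly. As $\eta\to0$, the right-hand side stays bounded and converges pointwise to $u-u^4+\sigma^2/(3u^2)$. Test the inequality with $1$ and with $u_\eta$, and let $\eta\to0$, using the lower semicontinuity of the Dirichlet integral.
\end{proof}

\section{The second Bochner formula: proof of Theorem \ref{t-boch}}

We commute derivatives twice by means of \eqref{eq-ricci}. This gives
$$
\Delta\psi_s=\nabla_s\Delta A+R_{st}\psi_t+2(F_a)_{ts}L_a\psi_t+(\nabla_tF_a)_{ts}L_aA\,.
$$
We take the inner product with $\psi_s$ and treat the four terms in turn.

For the first term, \eqref{eq-lap} and $\tr\psi_s=0$ give
\begin{equation}\label{eq-T1}
\langle\psi_s,\nabla_s\Delta A\rangle=\frac R2|\psi|^2-12B+\frac14\langle\nabla R,\nabla|A|^2\rangle\,.
\end{equation}
The second term is
\begin{equation}\label{eq-T2}
R_{st}\langle\psi_s,\psi_t\rangle=\frac R4|\psi|^2+\langle\rz\,\psi,\psi\rangle\,.
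\end{equation}

The third term is $-2\langle\psi,F_aL_a\psi\rangle$. We diagonalize $A$ at the point and insert \eqref{eq-F}. By \eqref{eq-each}, the self-dual part of $F_a$ contributes
$$
-2\sum_a\Big(\lambda_a+\frac R{12}\Big)\big(4P_a-2|\psi|^2\big)=-8B+\frac R3|\psi|^2\,.
$$
The operator $I_aL_a$ is self-adjoint, and $L_a$ commutes with $\rz$. So, by \eqref{eq-cas}, the anti-self-dual part contributes
$$
-\big\langle\psi,(\rz\,I_a+I_a\,\rz)L_a\psi\big\rangle=-2\big\langle\rz\,\psi,I_aL_a\psi\big\rangle=4\langle\rz\,\psi,\psi\rangle\,.
$$
Altogether,
\begin{equation}\label{eq-T3}
2(F_a)_{ts}\langle\psi_s,L_a\psi_t\rangle=\frac R3|\psi|^2-8B+4\langle\rz\,\psi,\psi\rangle\,.
\end{equation}

For the last term we use \eqref{eq-divF}, the skew-adjointness of $L_a$, and \eqref{eq-cas}:
\begin{equation}\label{eq-T4}
\frac16R_t(I_a)_{ts}\langle\psi_s,L_aA\rangle=-\frac16R_t\big\langle(I_aL_a\psi)_t,A\big\rangle=\frac16\langle\nabla R,\nabla|A|^2\rangle\,.
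\end{equation}

Adding \eqref{eq-T1}--\eqref{eq-T4}, we arrive at
\begin{equation}\label{eq-boch}
\frac12\Delta|\psi|^2=|\nabla\psi|^2+\frac{13}{12}R|\psi|^2-20B+5\langle\rz\,\psi,\psi\rangle+\frac5{12}\langle\nabla R,\nabla|A|^2\rangle\,.
\end{equation}
Multiplying by $4$ and using \eqref{eq-dict} proves the formula for $W^+$, and hence for $W^-$. If $\diver W=0$, we add the two formulas. There are no mixed terms, because in each expression the Weyl factors are contracted along full skew-symmetric pairs of indices and $\Lambda^+\perp\Lambda^-$. \qed

\section{Integral estimates near the K\"ahler threshold}\label{s-int}

In this section $(M,g)$ satisfies the hypotheses of Theorem \ref{t-yam}, and $W^+\not\equiv0$. We scale $g$ so that $R=6$. All integrals, $L^r$ norms, measures $|\Omega|$ and perimeters are normalized by dividing by $\vol(M,g)$. With $u=\lambda_1^{1/3}$, the hypotheses become
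$$
\ricc\ge\tfrac32\kappa\,g\,,\qquad\int u^6\le1+\eps\,,\qquad\eps:=10^{-4}\kappa^6\,.
$$

Since $g$ is a Yamabe metric, every $f\in W^{1,2}(M)$ satisfies
\begin{equation}\label{eq-sob}
\|f\|_4^2\le\|\nabla f\|_2^2+\|f\|_2^2\,.
\end{equation}
Expanding \eqref{eq-sob} to second order at $f=1$ gives
\begin{equation}\label{eq-poi}
2\Big(\int f^2-\Big(\int f\Big)^2\Big)\le\|\nabla f\|_2^2\,.
\end{equation}

The L\'evy--Gromov inequality \cite[Appendix C]{gro} states that the normalized perimeter of a set is at least that of a cap of the same normalized volume in the four-sphere of radius $\sqrt{2/\kappa}$. A cap of angle $r$ has volume $\mu=\frac14(1-\cos r)^2(2+\cos r)$ and perimeter $\frac34\sqrt{\kappa/2}\,\sin^3r$. Since $\mu(1-\mu)\le\frac14\sin^4r$, we obtain
\begin{equation}\label{eq-iso}
\operatorname{Per}(\Omega)\ge J(|\Omega|)\,,\qquad J(\mu):=\tfrac32\sqrt\kappa\,\big(\mu(1-\mu)\big)^{3/4}\,.
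\end{equation}

We first record a Morrey inequality with an explicit constant.

\begin{lemma}\label{l-mor}
Every Lipschitz function $f$ satisfies
$$
\max f\le\sqrt2\,\|f\|_2+3.66\,\kappa^{-1/2}\|\nabla f\|_8\,.
$$
\end{lemma}

\begin{proof}
Let $t_0=\sqrt2\|f\|_2$; we may assume $t_0<\max f$. For $t_0<t<\max f$, the measure $\mu(t)=|\{f>t\}|$ lies in $(0,\frac12]$. Put $U=\{t_0<f<\max f,\ \nabla f\ne0\}$. By \eqref{eq-iso}, the coarea formula and H\"older's inequality,
$$
\max f-t_0\le\int_U\frac{|\nabla f|}{J(\mu(f))}\le\|\nabla f\|_8\Big(\int_UJ(\mu(f))^{-8/7}\Big)^{7/8}\,.
$$
Each level set of $f$ meets $U$ in a null set. So the image under $\mu\circ f$ of the measure on $U$ is dominated by Lebesgue measure on $(0,\frac12]$. Now $(\mu(1-\mu))^{-6/7}\le\mu^{-6/7}+(1-\mu)^{-6/7}$, and the integral of the right-hand side over $(0,\frac12)$ is $7$. It remains to note that $\frac23\,7^{7/8}<3.66$.
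\end{proof}

The H\"older step in the proof of \eqref{eq-gl} is almost sharp whenever $u$ is close to a multiple of a characteristic function. We must show that the corresponding set is almost all of $M$. We use an isoperimetric argument in the style of De Giorgi.

\begin{lemma}\label{l-conc}
We have $\int u\ge0.88$.
\end{lemma}

\begin{proof}
Write $M_r=\int u^r$. Then $0<M_4\le(1+\eps)^{2/3}$. By \eqref{eq-sob}, \eqref{eq-I2} and the Cauchy--Schwarz inequality,
$$
\sqrt{M_4}\le\|\nabla u\|_2^2+M_2\le M_5\le\sqrt{(1+\eps)M_4}\,.
$$
Set $v=\sqrt{M_4}\,u$ and $m=M_4^3\le(1+\eps)^2$. Then
$$
\int v^4=m\,,\qquad\int v^5\ge m\,,\qquad\int v^6\le(1+\eps)m\,,\qquad\|\nabla v\|_2^2\le\sqrt{(1+\eps)m}\,.
$$
The first three relations give
\begin{equation}\label{eq-defect}
\int v^4(1-v)^2\le\eps m\,.
\end{equation}
In particular $\int_{\{v\le0.9\}}v^4\le100\,\eps m\le0.01\,m$. By H\"older's inequality,
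$$
0.99\,m\le|\{v>0.9\}|^{1/3}\big((1+\eps)m\big)^{2/3}\,,\qquad\text{so}\qquad|\{v>0.9\}|\ge0.97\,m\,.
$$

Let $m_0=|\{v\le\frac12\}|$. For $\frac12<t<0.9$, the set $\{v>t\}$ has measure at least $0.97\,m$, and its complement has measure at least $m_0$. The function $v$ is locally Lipschitz where it is positive. So \eqref{eq-iso}, the coarea formula and \eqref{eq-defect} give
$$
\tfrac32\sqrt\kappa\,(0.97\,m\,m_0)^{3/4}\int_{1/2}^{0.9}t^2(1-t)\,dt\le\int v^2|1-v|\,|\nabla v|\le\sqrt\eps\,(1+\eps)^{1/4}m^{3/4}\,.
$$
The factor $m^{3/4}$ cancels. The integral in $t$ exceeds $0.0529$, and $\sqrt{\eps/\kappa}\le0.01$. Hence $m_0^{3/4}\le0.13$, and so $m_0\le0.07$. Using \eqref{eq-defect} once more,
$$
\int(1-v)\le m_0+4\int v^2|1-v|\le0.07+4\sqrt{\eps m}<0.111\,.
$$
Therefore $\int u\ge0.889\,(1+\eps)^{-1/3}\ge0.88$.
\end{proof}

We can now prove the stability estimate. Put
$$
\varphi=\lambda_1-1\,,\qquad h=\sqrt{2/5}\;|\psi|\,.
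$$
By Lemma \ref{l-kato}, $|\nabla\lambda_a|\le h$ almost everywhere.

\begin{proposition}\label{p-stab}
We have $\|\varphi\|_2^2\le6.2\,\eps$, $\|\sigma\|_2^2\le4.2\,\eps$ and $\|h\|_2^2\le19\,\eps$. In particular, $\|\varphi\|_2\le0.025$ and $\|\sigma\|_2\le0.021$.
\end{proposition}

\begin{proof}
Let $\Pi(u)=1-u+u^3+u^4$. We use three polynomial identities:
\begin{align}
(1-u)^2\,\Pi(u)&=2(1-u)^2-(u^5-u^2)-(u^4-u)+(u^6-1)\,,\label{eq-P1}\\
9\,\Pi(u)-(3+2u+u^2)&=(3u^2-1)^2+u(3u-1)^2+(11u^2-12u+5)\,,\label{eq-P2}\\
6\,\Pi(u)-(1+u+u^2)^2&=(2u^2+u-2)^2+u^4+(2u-1)^2\,.\label{eq-P3}
\end{align}
The right-hand sides of \eqref{eq-P2} and \eqref{eq-P3} are positive for $u\ge0$. Define
$$
y=1-\int u\,,\qquad Z=\int(1-u)^2\,\Pi(u)\,,\qquad Q=\frac13\int\sigma^2\big(u^{-1}+u^{-2}\big)\,.
$$
By \eqref{eq-poi}, $2\int(1-u)^2\le\|\nabla u\|_2^2+2y^2$. Integrating \eqref{eq-P1} and using \eqref{eq-I1} and \eqref{eq-I2}, we get
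\begin{equation}\label{eq-ZQ}
Z+Q\le\eps+2y^2\,.
\end{equation}
On the other hand, \eqref{eq-I1} and \eqref{eq-P2} give
$$
3y\le\int(u^4-4u+3)=\int(1-u)^2(3+2u+u^2)\le9Z\,.
$$
Thus $y\le3\eps+6y^2$. By Lemma \ref{l-conc}, $y\le0.12$. If $y\ge0$, it follows that $y\le3\eps+0.72\,y$, and so $y\le11\eps$. If $y<0$, then $|y|\le\eps$, because $\int u\le(1+\eps)^{1/6}$. In both cases \eqref{eq-ZQ} becomes
$$
Z+Q\le1.03\,\eps\,.
$$
Since $\varphi^2=(1-u)^2(1+u+u^2)^2$, identity \eqref{eq-P3} yields $\|\varphi\|_2^2\le6Z\le6.2\,\eps$.

Next we estimate $h$. We have $|A|^2=\frac32\lambda_1^2+\frac12\sigma^2$ and $\tr A^3=\frac34\lambda_1(\lambda_1^2-\sigma^2)$. Pairing \eqref{eq-lap} with $A$ and integrating,
$$
\|h\|_2^2=\frac25\int\big(6\tr A^3-3|A|^2\big)\le\frac95\int\lambda_1^2\varphi=\frac95\int\Big(\frac{\lambda_1^2-1}2+\frac32\varphi^2+\varphi^3\Big)\,.
$$
By \eqref{eq-sob}, $\|\varphi\|_4^2\le\|h\|_2^2+6.2\,\eps$. Also $\int\varphi^3\le\|\varphi\|_2\|\varphi\|_4^2\le0.025\,\|\varphi\|_4^2$. Hence
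$$
\|h\|_2^2\le0.9\,\eps+16.74\,\eps+0.045\,\big(\|h\|_2^2+6.2\,\eps\big)\,.
$$
This gives $\|h\|_2^2\le19\,\eps$, and then $\|\varphi\|_4^2\le26\,\eps$.

Finally we estimate $\sigma$. Where $0<u\le2$, we have $\frac13(u^{-1}+u^{-2})\ge\frac14$. Where $u>2$, we have $\varphi>7$, and so $\sigma\le3(1+\varphi)\le\frac12\varphi^2$. Therefore
\[
\|\sigma\|_2^2\le4Q+\tfrac14\|\varphi\|_4^4\le4.12\,\eps+169\,\eps^2\le4.2\,\eps\,.\qedhere
\]
\end{proof}

An $L^2$ bound on $\nabla W^+$ gives no pointwise information in dimension four. The second Bochner formula, through two steps of Moser iteration, raises the exponent above the dimension.

\begin{proposition}\label{p-L8}
We have $\|h\|_8\le0.124\,\sqrt\kappa$.
\end{proposition}

\begin{proof}
Put $c=9-\frac{15}2\kappa>0$ and $V=8\varphi+4\sigma$. By Proposition \ref{p-stab}, $\|V\|_2\le0.3$. We have $R=6$ and $\rz\ge\frac32(\kappa-1)g$. So \eqref{eq-boch}, \eqref{eq-B} and Kato's inequality give
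\begin{equation}\label{eq-h}
\tfrac12\Delta h^2\ge|\nabla h|^2-(c+V)h^2
\end{equation}
almost everywhere; here $h$ is Lipschitz and $h^2$ is smooth. By Bernoulli's inequality,
$$
1+c=\tfrac52\big(1+3(1-\kappa)\big)\le\tfrac52\kappa^{-3}\,,\qquad1+\tfrac43c=3+10(1-\kappa)\le3\kappa^{-4}\,.
$$

Integrating \eqref{eq-h}, we get $\|\nabla h\|_2^2\le c\|h\|_2^2+0.3\,\|h\|_4^2$. Then \eqref{eq-sob} gives
$$
0.7\,\|h\|_4^2\le(1+c)\|h\|_2^2\,,\qquad\text{so}\qquad\|h\|_4^2\le68\,\kappa^{-3}\eps\,.
$$
Multiplying \eqref{eq-h} by $h^2$ and integrating, we get
$$
\tfrac34\|\nabla h^2\|_2^2\le c\|h\|_4^4+0.3\,\|h\|_8^4\,.
$$
Applying \eqref{eq-sob} to $h^2$, we obtain $0.6\,\|h\|_8^4\le(1+\frac43c)\|h\|_4^4\le3\kappa^{-4}\|h\|_4^4$. Therefore
\[
\|h\|_8^2\le68\sqrt5\;\kappa^{-5}\eps\le(0.124)^2\kappa\,.\qedhere
\]
\end{proof}

\section{The gap theorems: proof of Theorems \ref{t-gap} and \ref{t-yam}}\label{s-gap}

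We use two known results. The first is due to Wu \cite{wu} for Einstein metrics and to LeBrun \cite{leb21} in general; it is also contained in \cite[Theorem 1.2]{CD}.

\begin{theorem}\label{t-wu}
Let $(M,g)$ be a compact oriented four-manifold with $\diver W^+=0$ and $\det W^+>0$ everywhere. Then, on $M$ or on a double cover, $g$ is conformal to a K\"ahler metric of positive scalar curvature which is compatible with the orientation.
\end{theorem}

\begin{theorem}[LeBrun {\cite[Theorem A]{leb12}}]\label{t-herm}
A Hermitian Einstein metric on a compact complex surface is either K\"ahler--Einstein, or homothetic to the Page metric on $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, or homothetic to the Chen--LeBrun--Weber metric on $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t-yam}]
Assume $W^+\not\equiv0$, and normalize as in Section \ref{s-int}. Consider
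$$
f=\lambda_2+\tfrac12=\tfrac12(\sigma-\varphi)\,.
$$
Proposition \ref{p-stab} gives $\|f\|_2\le0.023$. Lemma \ref{l-kato} and Proposition \ref{p-L8} give $\|\nabla f\|_8\le0.124\sqrt\kappa$. By Lemma \ref{l-mor},
$$
\max f\le0.023\sqrt2+3.66\cdot0.124<0.49\,.
$$
Hence $\lambda_3\le\lambda_2<0<\lambda_1$ everywhere, that is, $\det W^+>0$. Theorem \ref{t-wu} completes the proof.
\end{proof}

It remains to exclude the two exceptional metrics. Recall that on a compact Einstein four-manifold \cite{besse}
\begin{equation}\label{eq-gb}
4\pi^2(2\chi+3\tau)=\int\Big(2\|W^+\|^2+\frac{R^2}{24}\Big)\,,
\end{equation}
where integrals are again taken with respect to the Riemannian measure.

\begin{lemma}\label{l-page}
The Page and Chen--LeBrun--Weber metrics satisfy $\int\lambda_1^2>1.02\int R^2/36$.
\end{lemma}

\begin{proof}
Each metric is conformal to an extremal toric K\"ahler metric $\hat g$ with scalar curvature $s>0$ (see \cite{CLW}). The eigenvalues of $W^+_{\hat g}$ are $s/6,-s/12,-s/12$. Put $\mathcal C=\frac1{32\pi^2}\int s^2\,dV_{\hat g}$. By conformal invariance,
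$$
\frac32\int\lambda_1^2=\int\|W^+\|^2=\frac{4\pi^2}3\,\mathcal C\,.
$$
Together with \eqref{eq-gb} and $c_1^2=2\chi+3\tau$, this gives
\begin{equation}\label{eq-ratio}
\frac{\int\lambda_1^2}{\int R^2/36}=\frac{\mathcal C}{3c_1^2-2\,\mathcal C}\,.
\end{equation}
Since $c_1^2\le8$ in both cases, it is enough to show that $\mathcal C\ge c_1^2+\frac1{14}$.

For an extremal toric metric with moment polygon $P$, the scalar curvature is the affine function such that $\int_Ps\,\ell=4\pi\int_{\partial P}\ell$ for every affine $\ell$. Here $\partial P$ carries lattice length, and $\int s^2\,dV_{\hat g}=\int_Ps^2$ (see \cite{leb13}). For the one-point blow-up, $c_1^2=8$ and, up to scale, $P=\{y_1,y_2\ge0,\ x\le y_1+y_2\le x+1\}$ for some $x>0$. Solving for $s$ gives
$$
\mathcal C=\frac{9+48x+42x^2+12x^3}{1+6x+6x^2}=8+\frac{1-6x^2+12x^3}{1+6x+6x^2}\,.
$$
By the inequality of arithmetic and geometric means, $6x^2\le\frac12+8x^3$ and $1+6x+6x^2\le7+6x^3$. Hence $\mathcal C-8\ge(\frac12+4x^3)/(7+6x^3)\ge\frac1{14}$.

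For the Chen--LeBrun--Weber metric, $c_1^2=7$. The formula in \cite[Section 3]{CLW} gives, for some $x>0$,
$$
\mathcal C=7+\frac{12+24x-12x^2+18x^4+12x^5+2x^6}{12+72x+138x^2+120x^3+54x^4+12x^5+x^6}\,.
$$
Using $2x^2\le1+x^4$ and $2x^3\le x+x^5$, we get
\[
\mathcal C-7\ge\frac{6+24x+12x^4+12x^5+2x^6}{81+132x+123x^4+72x^5+x^6}\ge\frac1{14}\,.\qedhere
\]
\end{proof}

For the Chen--LeBrun--Weber metric one has $x\approx0.958$ \cite{CLW}. Then $\mathcal C\approx7.136$, and the ratio \eqref{eq-ratio} is about $1.061$. This is the upper bound for the optimal gap quoted in the introduction.

\begin{proof}[Proof of Theorem \ref{t-gap}]
An Einstein metric satisfies $\diver W^+=0$, and it is a Yamabe metric by Obata's theorem \cite{oba} and the solution of the Yamabe problem. So Theorem \ref{t-yam} applies with $\kappa=1$. If $W^+\not\equiv0$, then on $M$ or on a double cover the metric is Hermitian and Einstein. The pinching hypothesis is preserved by finite covers, so Lemma \ref{l-page} excludes the last two cases of Theorem \ref{t-herm}. Hence the metric is K\"ahler--Einstein there. In both alternatives $\nabla W^+\equiv0$, and the last assertion follows from $\lambda_1^2\le\frac23\|W^+\|^2$.
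\end{proof}

\begin{proof}[Proof of Corollary \ref{c-vol}]
By Theorem \ref{t-gap}, $\int\|W^+\|^2>1.0001\int R^2/24$. Inserting this in \eqref{eq-gb} proves the first claim.

Now let $M$ be homeomorphic to $\mathbb S^4$. It is simply connected with $b_2=0$, so neither $M$ nor a cover is K\"ahler. Since $\tau=0$, the condition $W^+\equiv0$ would force $W\equiv0$, and $g$ would be round. So the first claim applies, with $R=12$ and $2\chi+3\tau=4$. It gives $\vol(M,g)<\frac{8\pi^2}{3}\cdot\frac1{3.0002}$.
\end{proof}

\end{document}
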